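\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Kansa's Method with Polyharmonic and Mat\'ern Kernels:
Solvability, Stability and Convergence\thanks{\emph{Key words:}
unsymmetric collocation, radial basis functions, elliptic boundary
value problems, zeros lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kansa's method solves a boundary value problem by collocating, at
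scattered nodes, a combination of kernels centered at the same nodes.
Its square matrix can be singular, and it has been an open problem to
find conditions on the nodes under which the method is well defined and
converges. We give such a condition for second order elliptic Dirichlet
problems on smooth bounded domains in $\RR^d$, for surface splines and
Mat\'ern kernels of integer order $m>d/2+1$. The interior nodes should
stay out of a boundary strip whose width is a fixed multiple of the mesh
norm $h$. For small $h$ the matrix is then invertible and the uniform
error is $O(h^m)$, an order that cannot be improved. No oversampling,
randomness or separation of the nodes is needed. The result covers
isotropic and moderately anisotropic operators for every $m$, and
arbitrary anisotropy for $m\le4$. For quasi-uniform nodes in two and
three dimensions the method is also uniformly stable.
\end{abstract}

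\section{Introduction}

Collocation with radial basis functions is among the simplest ways to
solve a partial differential equation without a mesh. In the scheme
proposed by Kansa in 1990 \cite{Kansa}, one scatters nodes in a domain
and on its boundary and centers a kernel at each node. A linear
combination of these kernels is required to satisfy the equation at the
interior nodes and the boundary condition at the others. The resulting
square system is solved routinely in applications, but little is known
about it. Hon and Schaback \cite{HS} found, numerically, nodes for which
it is singular, and Fasshauer \cite[Chapter 38]{Fass} records the search
for conditions on the nodes that ensure invertibility as an open
question. We know of no convergence theorem for this scheme with
scattered nodes on a domain in two or more dimensions.

The existing convergence theory concerns other schemes. Symmetric
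collocation \cite{FS} changes the trial space. Ling, Opfer and Schaback
\cite{LOS} choose the centers separately from the collocation points.
Schaback \cite{Sch} and Cheung, Ling and Schaback \cite{CLS} keep the
trial space but oversample, and then minimize a residual. On a sphere,
which has no boundary, an invariant operator turns collocation into
interpolation with another kernel \cite{MN}. For the square scheme on a
domain, the closest result known to us is that of Dell'Accio, Sommariva
and Vianello \cite{DSV}. They prove almost sure invertibility for the
Poisson equation with thin plate splines and random nodes, without a
bound on the inverse or on the error.

\paragraph{Goals} Let $P$ be a second order elliptic operator on a
domain $\Omega$, and let $\Xi_I\subset\Omega$ and $\Xi_B\subset\bO$ be
finite sets with union $\Xi$. To approximate the solution $u$ of a
Dirichlet problem, Kansa's method seeks
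$s=\sum_{\xi\in\Xi}\alpha_\xi k(\cdot-\xi)$, augmented by a polynomial
for some kernels, such that
\begin{equation}\label{colloc}
Ps=Pu\quad\text{on }\Xi_I,\qquad s=u\quad\text{on }\Xi_B .
\end{equation}
We consider three questions.

{\bf Solvability}. Is there a geometric condition on $\Xi$ under which
(\ref{colloc}) has exactly one solution?

{\bf Convergence}. Does $s$ tend to $u$, and is it as accurate as the
trial space permits?

{\bf Stability}. Is $s$ bounded in terms of the data in (\ref{colloc}),
uniformly as the nodes are refined?

Our condition is that no interior node lies within a distance $Kh$ of
the boundary, where $h$ is the mesh norm and $K$ is a constant. It can be
met by deleting nodes from any sufficiently dense set. Under it,
Theorem~\ref{main} gives solvability and an error $O(h^m)$, where $m$ is
the order of the kernel, and Proposition~\ref{sharp} shows that no
element of the trial space does better in general.
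Theorem~\ref{stable} gives stability for quasi-uniform nodes when
$d\le3$. Density alone is not enough: when $2m-d\ge4$, one interior node
near the boundary can destroy solvability
(Proposition~\ref{singular}).

The starting point is the argument by which Hangelbroek, Narcowich and
Ward \cite{HNW}, building on Matveev \cite{Mat}, localize Lagrange
functions. A spline is orthogonal, in energy, to all functions that
vanish at its centers. Multiplying such a function by a cut-off produces
another, and a zeros lemma controls its low order norms. The error $e$
of (\ref{colloc}) does not vanish on $\Xi$. However, $Pe$ vanishes on
$\Xi_I$ and $e$ vanishes on $\Xi_B$, and the empty strip lets us choose
cut-offs that see only one kind of node. This gives local energy
inequalities of two different orders. (That nodal spline collocation
conceals a coercive form was observed in one variable by Arnold and
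Wendland \cite{AW}.) We join the two inequalities across the strip by a
rescaling argument in the manner of Simon \cite{Simon}. It leads to a
problem with flat interfaces, which we solve explicitly.

\paragraph{Kernels} We treat the fundamental solutions of
$(\varepsilon^2-\Delta)^m$, with $\varepsilon\ge0$ fixed and $m>d/2+1$ an
integer. These are the surface splines and the Mat\'ern kernels of
integer order. If the principal part of $P$ is a scalar function times
the Laplacian, every such $m$ is allowed. For $m\le4$, which includes
the kernels in Table~\ref{tab}, every principal part is allowed. In the
remaining cases we need a condition on $P$ at the boundary
(Definition~\ref{compat}).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$&$m$&{\bf Surface spline}&{\bf Mat\'ern kernel}&{\bf Error}\\ \hline
2&3&$r^4\log r$&$r^2K_2(r)$&$O(h^3)$\\ \hline
2&4&$r^6\log r$&$r^3K_3(r)$&$O(h^4)$\\ \hline
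3&3&$r^3$&$(1+r)e^{-r}$&$O(h^3)$\\ \hline
3&4&$r^5$&$(3+3r+r^2)e^{-r}$&$O(h^4)$\\ \hline
\end{tabular}
\caption{Kernels for which no restriction on anisotropy is needed.}
\label{tab}
\end{table}

We do not treat multiquadrics or Gaussians, non-integer orders, Neumann
conditions, or domains with corners. The constant $K$ comes from a
compactness argument and is not explicit.

\paragraph{Outline} Section~\ref{s:back} fixes the setting and lists the
results that we quote. Section~\ref{s:coll} describes the trial spaces
and the nodes. In Section~\ref{s:forms} we prove the local energy
inequalities and reduce the error to its values near the boundary.
Section~\ref{s:layer} treats the flat problem. The main results are in
Section~\ref{s:main}. The appendix gives sufficient conditions for the
hypothesis on $P$.

\section{Background}\label{s:back}

Throughout, $d\ge2$ and $m$ is an integer with $m>d/2+1$. Thus $m\ge3$
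and $m-1-d/2\ge1/2$. The domain $\Omega\subset\RR^d$ is bounded and has
a $C^\infty$ boundary. The operator
\[
P=-\sum_{i,j}A_{ij}(x)\partial_i\partial_j+b(x)\cdot\nabla+c(x)
\]
has real coefficients in $C^\infty(\cO)$, and $A(x)$ is symmetric and
positive definite on $\cO$. We assume that the problem $Pu=0$,
$u|_{\bO}=0$ has only the zero solution. No sign is imposed on $c$.

\paragraph{Functions with many zeros} We need the following form of the
zeros lemma. The cases $r=2,\infty$ are in \cite{NWW} and
\cite[Theorem A.4]{HNW}, and H\"older's inequality gives the others.

\begin{lemma}\label{zeros}
Let $D$ be a ball. There are $h_0,C>0$ such that, if $f\in H^{m-1}(D)$
and each point of $D$ is within $h'\le h_0$ of a zero of $f$, then
\[
\|f\|_{L_r(D)}\le C(h')^{m-1-d/2+d/r}\|f\|_{H^{m-1}(D)},
\qquad 2\le r\le\infty .
\]
\end{lemma}

\paragraph{Elliptic estimates} Besides G{\aa}rding's inequality, we use
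three classical facts; see \cite{ADN} and \cite[Chapter 9]{GT}. Write
$\cL=(\varepsilon^2-\Delta)^m$.
\begin{itemize}
\item[(E1)] For $1<r<\infty$, both $P$ and $P-c$ map
$\{v\in W^2_r(\Omega):v|_{\bO}=0\}$ isomorphically onto $L_r(\Omega)$.
The operator $P-c$ obeys the maximum principle on $W^2_d(\Omega)$.
\item[(E2)] If $\cL v=0$ in a ball $B(z,\ell)$ with $\ell\le1$, then
$|\nabla^jv(z)|\le C_j\ell^{-j}\|v\|_{L_\infty(B(z,\ell))}$. The same is
true for any elliptic operator with constant coefficients.
\item[(E3)] A weak solution of $\cL v=f$ with zero Dirichlet data on a
smooth boundary is locally in $W^{2m}_r$ up to that boundary if
$f\in L_r$, $2\le r<\infty$. Its norm is controlled by local norms of
$f$ in $L_r$ and of $v$ in $H^m$. It is smooth up to the boundary if $f$
is.
\end{itemize}

\subsection{Notation}
Let $t(x)$ be the signed distance to $\bO$, positive in $\Omega$. Put
$t_-=\max(-t,0)$ and $\Omega_\delta=\{t\ge\delta\}$. We always take
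$\delta\le1$ so small that $t$ is smooth where $|t|\le5\delta$. We fix
$R$ with $\cO\subset B(0,R)$ and put $U=B(0,3R)$. The unit ball is $B$.
Three exponents recur:
\[
\gamma=m-\tfrac14,\qquad p=\max\bigl(2,\tfrac{2d}3\bigr),\qquad
\sigma=\tfrac d2-\tfrac dp=\max\bigl(0,\tfrac{d-3}2\bigr).
\]
Note that $p>d/2$ and $2m-2-\sigma\ge m$. Constants $C$ depend only on
$\Omega$, $P$, $m$ and $\varepsilon$.

\section{Collocation by Kernels}\label{s:coll}

In \ref{ss:trial} we recall the variational property of the trial
functions, and in \ref{ss:nodes} we state the condition on the nodes. In
\ref{ss:comp} we describe the functions with which a trial function will
be compared.

\subsection{The trial space}\label{ss:trial}
The energy form of $\cL$ is
\[
(f,g)_m=\sum_{j=0}^m\binom mj\varepsilon^{2(m-j)}
\int_{\RR^d}\nabla^jf\cdot\nabla^jg\dif x ,
\]
where only the term $j=m$ is present if $\varepsilon=0$. The native
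space $\cH$ consists of the $f\in H^m_{\rm loc}(\RR^d)$ with
$(f,f)_m<\infty$. The kernel $k$ is one of the following, normalized so
that $\cL k$ is the unit mass at $0$.

\begin{example}[Surface splines]
For $\varepsilon=0$, $k$ is a multiple of $|x|^{2m-d}$ if $d$ is odd and
of $|x|^{2m-d}\log|x|$ if $d$ is even. We let $\Pi$ be the polynomials
of degree less than $m$.
\end{example}

\begin{example}[Mat\'ern kernels]
For $\varepsilon>0$, $k$ is a multiple of
$|x|^{m-d/2}K_{m-d/2}(\varepsilon|x|)$. We let $\Pi=\{0\}$.
\end{example}

In both cases
\begin{equation}\label{kform}
k(x)=k_0(x)+|x|^{2m-d}(\log|x|)^\iota k_1(x),
\end{equation}
where $k_0,k_1$ are smooth, $k_1(0)\ne0$, and $\iota$ is $1$ for even
$d$ and $0$ for odd $d$. In particular $k\in C^2\cap H^{m+1}_{\rm loc}$.
The trial space is
\[
S(\Xi)=\Bigl\{\sum_{\xi\in\Xi}\alpha_\xi k(\cdot-\xi)+g:\ g\in\Pi,\
\sum_{\xi\in\Xi}\alpha_\xi f(\xi)=0\text{ for all }f\in\Pi\Bigr\}.
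\]
Each $s\in S(\Xi)$ lies in $\cH$ and satisfies
\begin{equation}\label{repro}
(s,\phi)_m=\sum_{\xi\in\Xi}\alpha_\xi\phi(\xi)\qquad(\phi\in\cH);
\end{equation}
see \cite{Duchon} and \cite[Chapter 10]{Wend}. Equations (\ref{colloc})
and the side conditions on $\alpha$ form a square system of size
$\#\Xi+\dim\Pi$. We call its matrix the \emph{Kansa matrix}.

\subsection{The nodes}\label{ss:nodes}
\begin{definition}
A finite set $\Xi=\Xi_I\cup\Xi_B$ is an $(h,\delta)$-set if
\begin{enumerate}
\item $\Xi_B\subset\bO$, and each point of $\bO$ is within $h$ of $\Xi_B$;
\item $\Xi_I\subset\Omega_\delta$, and each point of $\Omega_\delta$ is
within $h$ of $\Xi_I$.
\end{enumerate}
\end{definition}

If $h\le\delta$, any nodes with mesh norm $h/2$ in $\Omega$ and on $\bO$
become an $(h,\delta)$-set when those with $0<t<\delta$ are deleted.

\subsection{Comparison functions}\label{ss:comp}
\begin{definition}\label{comp}
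A comparison function is a $w\in\cH\cap W^m_\infty(U)\cap C^{2m}(\Omega)$
such that $(w,\phi)_m=0$ for all $\phi\in\cH$ vanishing on
$\{t\ge-\delta\}$. We put
\[
F_w=\|\cL w\|_{L_\infty(\Omega_{\delta/4})},\qquad
[w]=\delta^m\|w\|_{W^m_\infty(U)}+\delta^{2m-2-\sigma}F_w .
\]
A collocation error is a difference $e=s-w$, where $s\in S(\Xi)$ for an
$(h,\delta)$-set $\Xi$ and $w$ is a comparison function, such that
$Pe=0$ on $\Xi_I$ and $e=0$ on $\Xi_B$.
\end{definition}

This definition does not presuppose that the Kansa matrix is invertible.
By (\ref{repro}), a collocation error satisfies
\begin{equation}\label{outside}
(e,\phi)_m=0\quad\text{for all $\phi\in\cH$ vanishing on }\{t\ge-\delta\}.
\end{equation}
In particular $\cL e=0$ where $t<-\delta$.

\begin{lemma}\label{ext}
Each $u\in C^{2m}(\cO)$ has an extension $w\in\cH$ with $(w,\phi)_m=0$
for all $\phi\in\cH$ vanishing on $\Omega$. It is a comparison function,
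and $[w]\le C\delta^m\|u\|_{C^{2m}(\cO)}$.
\end{lemma}
\begin{proof}
Extend $u$ to $\tilde u\in C^{2m}_c(U)$ with comparable norm. By
Poincar\'e's inequality, the functions in $\cH$ that vanish on $\Omega$
form a Hilbert space under $(\cdot,\cdot)_m$, continuously embedded in
$H^m_{\rm loc}$. Let $v$ be the projection of $\tilde u$ onto this
space, and put $w=\tilde u-v$. Outside $\Omega$ we have
$\cL v=\cL\tilde u$, with zero Dirichlet data. By (E3) with $r>d$, the
derivatives of $v$ up to order $m$ are bounded in $U\setminus\cO$ by
$C\|u\|_{C^{2m}}$. Since $v\in H^m_{\rm loc}$ vanishes on $\Omega$, this
bounds $\|w\|_{W^m_\infty(U)}$. Finally, $2m-2-\sigma\ge m$.
\end{proof}

\section{Quadratic forms and local estimates}\label{s:forms}

In \ref{ss:cut} we test $\cL e$ against cut-off multiples of $e$ and of
$Pe$. In \ref{ss:reduce} we combine the resulting inequalities with the
zeros lemma.

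\subsection{Cut-off inequalities}\label{ss:cut}
For $0<\ell\le\operatorname{diam}\Omega$, rescaling $B(z,\ell)$ to $B$
turns $\ell^{2m}\cL$ and $\ell^2P$ into
\begin{align*}
\cL_\ell&=(\varepsilon^2\ell^2-\Delta)^m,\\
P_{z,\ell}&=-\sum A_{ij}(z+\ell x)\partial_i\partial_j
+\ell\, b(z+\ell x)\cdot\nabla+\ell^2c(z+\ell x).
\end{align*}
The second operator is used only when $B(z,\ell)\subset\Omega$. Fix
$\eta\in C^\infty_c(B)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac12B$.

\begin{lemma}\label{garding}
Let $(n,Q)$ be either $(m,\mathrm{Id})$ or $(m+1,P_{z,\ell})$. For
$v\in H^n(B)$ put $\phi=\eta^{2n}Qv$,
$E_j=\|\eta^j\nabla^jv\|_{L_2(B)}$ and $E=\sum_{j=0}^nE_j$. Then
\[
\|\phi\|_{H^{2m-n}(B)}\le CE,\qquad
E^2\le C\bigl(|\langle\cL_\ell v,\phi\rangle|+\|v\|_{L_2(B)}^2\bigr).
\]
\end{lemma}
\begin{proof}
The operator $Q$ has order $2(n-m)$, so the first bound follows from the
product rule. Write
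$\langle\cL_\ell f,g\rangle=\sum c_{\alpha\beta}
\int\partial^\alpha f\,\partial^\beta g$, with $|\alpha|\le n$,
$|\beta|\le2m-n$ and bounded constants $c_{\alpha\beta}$. The form
$\langle\cL_\ell f,Qf\rangle$ has principal symbol $|\omega|^{2m}$ or
$|\omega|^{2m}\,\omega\cdot A\omega$. G{\aa}rding's inequality, applied
to $f=\eta^nv$, gives
\[
\|f\|_{H^n}^2\le C\bigl(\langle\cL_\ell f,Qf\rangle+E_0^2\bigr)
\]
uniformly in $z$ and $\ell$. Let $E'=\sum_{j<n}E_j$. By the product
rule, $E_n\le C(\|f\|_{H^n}+E')$, and both $\langle\cL_\ell f,Qf\rangle$
and $\langle\cL_\ell v,\phi\rangle$ differ from
$\sum c_{\alpha\beta}\int\eta^{2n}\partial^\alpha v\,\partial^\beta Qv$
by at most $CEE'$. Hence
$E^2\le C(|\langle\cL_\ell v,\phi\rangle|+EE')$. One integration by
parts gives $E_j^2\le CE_{j-1}(E_j+E_{j+1})$ for $1\le j<n$. By
induction, $E'\le\lambda E_n+C_\lambda E_0$ for every $\lambda>0$, and
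the second bound follows.
\end{proof}

\begin{lemma}\label{local}
Let $e=s-w$ be a collocation error. Put $v(x)=e(z+\ell x)$, and let
$\|v\|_\infty$ denote the supremum of $|v|$ on $B$.
\begin{enumerate}
\item[(a)] If $t(z)\le\delta/2$, $\ell=\delta/4$ and
$B(z,\ell)\subset U$, then
$\|v\|_{H^m(\frac12B)}\le C(\|v\|_\infty+[w])$.
\item[(b)] If $t(z)\ge\delta/2$ and $\ell=\delta/4$, then
$\|v\|_{H^{m+1}(\frac12B)}\le C(\|v\|_\infty+[w])$.
\item[(c)] If $t(z)\ge2\delta$, $\ell=t(z)/2$ and $h/\delta$ is
sufficiently small, then for $2\le r\le\infty$,
\[
\|P_{z,\ell}v\|_{L_r(\frac12B)}\le
C(h/\ell)^{m-1-d/2+d/r}\bigl(\|v\|_\infty+\ell^{m+1}h^{m-1}F_w\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a) the ball $B(z,\ell)$ contains no interior node, and we use
Lemma~\ref{garding} with $n=m$. In cases (b) and (c) it lies in
$\Omega_{\delta/4}$, and we take $n=m+1$. In every case $\phi$ vanishes
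at all the rescaled nodes, and $\phi\in H^{m-1}\subset C^0$. Since
$\cL s$ is a combination of point masses at the nodes,
\[
\langle\cL_\ell v,\phi\rangle
=-\langle\cL_\ell[w(z+\ell\,\cdot)],\phi\rangle .
\]
In case (a), the right side is at most
$C\ell^m\|w\|_{W^m_\infty(U)}\|\phi\|_{H^m}\le C[w]E$ in modulus. In the
other cases it is at most $C\ell^{2m}F_w\|\phi\|_{L_2}$, which in case
(b) is at most $C[w]E$. This proves (a) and (b).

In case (c), $B(z,\ell)\subset\Omega_\delta$ and $\ell\ge\delta$. The
rescaled nodes therefore have mesh norm at most $3h/\ell\le3h/\delta$ in
$B$ and in $\frac12B$. Lemma~\ref{zeros} gives
$\|\phi\|_{L_2}\le C(h/\ell)^{m-1}E$, so
$E\le C(\|v\|_\infty+\ell^{m+1}h^{m-1}F_w)$. Now apply
Lemma~\ref{zeros} to $P_{z,\ell}v$ on $\frac12B$.
\end{proof}

\subsection{Reduction to a boundary strip}\label{ss:reduce}
\begin{lemma}\label{reduce}
If $h/\delta$ is sufficiently small, every collocation error satisfies
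\[
\|e\|_{L_\infty(\Omega)}\le
C\Bigl(\sup_{0\le t\le4\delta}|e|+[w]\Bigr).
\]
\end{lemma}
\begin{proof}
Let $M_0=\|e\|_{L_\infty(\Omega)}$,
$M_1=\sup_{0\le t\le4\delta}|e|$, and
$M_2=M_1+[w]+(h/\delta)^{1/2}M_0$. By Vitali's lemma, we can cover
$\Omega_{2\delta}$ by balls $D=B(z,t(z)/4)$, $z\in\Omega_{2\delta}$, of
total volume at most $C$. Put $\ell=t(z)/2$, which is comparable to
$t+\delta$ on $D$. If $M_0\ge\ell^{m+1}h^{m-1}F_w$, then
Lemma~\ref{local}(c) with $r=\infty$ gives
\[
|Pe|\le C\ell^{-2}(h/\ell)^{1/2}M_0
\le CM_2\,\delta^{1/2}(t+\delta)^{-5/2}\quad\text{on }D .
\]
Otherwise, the choice $r=p$ gives
\[
|D|^{-1/p}\|Pe\|_{L_p(D)}\le Ch^{2m-2-\sigma}\ell^\sigma F_w\le C[w].
\]

Let $\chi$ be a fixed smooth function of $t/\delta$, equal to $0$ for
$t\le2\delta$ and to $1$ for $t\ge3\delta$. By Lemma~\ref{local}(b) and
Sobolev's inequality, $|e|+\delta|\nabla e|\le CM_2$ where
$2\delta\le t\le3\delta$. The commutator $P(\chi e)-\chi Pe$ is
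supported there, and so is bounded by $C\delta^{-2}M_2$. Altogether,
$P(\chi e)=g_1+g_2$ with
\[
|g_1|\le CM_2\,\delta^{1/2}(t+\delta)^{-5/2},\qquad
\|g_2\|_{L_p(\Omega)}\le CM_2 .
\]

We control $g_1$ with a barrier. Let $P'=P-c$. Choose
$\tau\in C^\infty(\cO)$, positive in $\Omega$ and equal to $t$ near
$\bO$. Then
\begin{align*}
P'\bigl(-(\tau+\delta)^{-1/2}\bigr)
&=\tfrac34(\tau+\delta)^{-5/2}\,\nabla\tau\cdot A\nabla\tau
+\tfrac12(\tau+\delta)^{-3/2}P'\tau\\
&\ge C^{-1}(t+\delta)^{-5/2}-C_1 ,
\end{align*}
uniformly in $\delta$. Let $P'\psi_0=1$ and $\psi_0|_{\bO}=0$. The
function $\psi=1-\delta^{1/2}(\tau+\delta)^{-1/2}+C_1\delta^{1/2}\psi_0$
satisfies $0\le\psi\le C$ and
$P'\psi\ge C^{-1}\delta^{1/2}(t+\delta)^{-5/2}$. By (E1), the solution
of $P'v_1=g_1$, $v_1|_{\bO}=0$ obeys $|v_1|\le CM_2$.

Now $P(\chi e-v_1)=g_2-cv_1$, with zero boundary values. Since
$W^2_p\subset L_\infty$, (E1) gives $|\chi e-v_1|\le CM_2$. Thus
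$M_0\le CM_2$, and the term $(h/\delta)^{1/2}M_0$ can be absorbed.
\end{proof}

\section{The boundary layer}\label{s:layer}

Seen at scale $\delta$, the boundary nodes approach a hyperplane and the
interior nodes fill a half-space at distance $1$ from it. Uniqueness for
this limiting problem is governed by a scalar symbol, analogous to the
Lopatinskii determinant.

Fix $z\in\bO$, with inner unit normal $\mathbf n$, and write $A=A(z)$
and $P_0=-\sum A_{ij}\partial_i\partial_j$. Use orthonormal coordinates
$(y,t)\in\RR^{d-1}\times\RR$ whose $t$-axis points along $\mathbf n$.
For a tangent vector $\omega\ne0$ put
\begin{equation}\label{mu}
\mu(\omega)=
\frac{\sqrt{(\mathbf n\cdot A\mathbf n)(\omega\cdot A\omega)
-(\mathbf n\cdot A\omega)^2}+i\,\mathbf n\cdot A\omega}
{\mathbf n\cdot A\mathbf n}.
\end{equation}
Then $\re\mu>0$, and the Fourier transform in $y$ turns $P_0$ into a
constant multiple of $(\partial_t-\bar\mu)(\partial_t+\mu)$.

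\begin{definition}\label{compat}
The operator $P$ is $m$-compatible if
\[
T(\omega):=\int_0^1t^{2m-2}e^{2|\omega|(1-t)}\dif t
+\int_0^\infty(1+t)^{m-1}e^{-t(|\omega|+\mu(\omega))}\dif t\ \ne\ 0
\]
for every $z\in\bO$ and every tangent vector $\omega\neq0$ at $z$.
\end{definition}

If $A$ is scalar, then $\mu=|\omega|$ and $T>0$. Lemma~\ref{symbol}
gives further sufficient conditions. In particular, every $P$ is
$3$-compatible and $4$-compatible.

\begin{lemma}\label{liouville}
A continuous function $v$ on $\RR^{d-1}\times\RR$ vanishes identically
under either of the following hypotheses.
\begin{enumerate}
\item[(a)] $|v|\le t_-^\gamma$, and $\Delta^mv=0$ for $t<0$.
\item[(b)] $T$ has no zeros; $|v|\le(1+t_-)^\gamma$; the $H^{m+1}$ norms
of $v$ on balls of radius $1/8$ centered in $\{t>1/2\}$ are uniformly
bounded; and
\[
t\,\Delta^mv=0\ \text{ for }t<1,\qquad P_0v=0\ \text{ for }t>1,\qquad
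v(\cdot,0)=0 ,
\]
the first equation being understood in the sense of distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V(t)$ be the Fourier transform of the bounded function
$v(\cdot,t)$, regarded as a distribution on $\{\omega\ne0\}$. Limits and
derivatives in $t$ are taken in the weak sense. By (E2), all derivatives
of $v$ are bounded by polynomials in $|t|$ for $|t|\ge2$. Suppose that
$g(\omega)$ is smooth and $\re g>0$. For a test function $\varphi$, the
Schwartz seminorms of $e^{-|t|g}\varphi$ decay exponentially. Therefore
\begin{equation}\label{decay}
e^{-|t|g}\,\partial_t^jV(t)\to0\quad\text{exponentially as }|t|\to\infty,
\text{ for each }j.
\end{equation}
Put
\[
Z=(|\omega|-\partial_t)^mV,\qquad Y=e^{-t|\omega|}V,\qquad
W=e^{t|\omega|}Z .
\]
Then $(-\partial_t)^mY=e^{-t|\omega|}Z$ and
$\partial_t^mW=e^{t|\omega|}(|\omega|^2-\partial_t^2)^mV$. Under either
hypothesis, $W$ is a polynomial in $t$ for $t<0$. By (\ref{decay}) it is
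zero there.

(a) For $t<0$, $Y$ is a polynomial of degree at most $m-1$. It is
$O(|t|^\gamma)$ as $t\uparrow0$, so $Y=0$. Thus the transform of the
bounded function $v(\cdot,t)$ is supported at the origin, and $v$
depends only on $t$. For $t<0$ it is a polynomial bounded by
$|t|^\gamma$. Since $\gamma$ is not an integer, $v=0$.

(b) For $t<1$ we have $t\,\partial_t^mW=0$, and $W=0$ for $t<0$. Hence
$W=t_+^{m-1}\beta$ for $t<1$, where $\beta$ is a distribution in
$\omega$. For $t>1$, $e^{-t\bar\mu}(\partial_t+\mu)V$ is constant, hence
zero by (\ref{decay}). So $(\partial_t+\mu)Z=0$ there. The $H^{m+1}$
bounds make $V$ of class $C^m$ near $t=1$, so $Z$ is continuous at $1$.
It follows that
\[
Z(t)=t^{m-1}e^{-t|\omega|}\beta\quad(0\le t\le1),\qquad
Z(t)=e^{-|\omega|-(t-1)\mu}\beta\quad(t\ge1).
\]
Integrating $m$ times from $+\infty$, as (\ref{decay}) allows, we get
\[
0=(m-1)!\,Y(0)=\int_0^\infty t^{m-1}e^{-t|\omega|}Z(t)\dif t
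=e^{-2|\omega|}\,T(\omega)\,\beta .
\]
Thus $\beta=0$. Then $Y$ is a polynomial in $t$, and it vanishes by
(\ref{decay}).

Once more, $v$ depends only on $t$. For $t<1$ it has the form
$f(t)+\beta_0t_+^{2m-1}$, where $f$ is a polynomial. The growth bound
gives $\deg f<m$. For $t>1$, $v$ is affine and bounded, hence constant.
Since $v$ is $C^m$ near $1$, we have $v^{(j)}(1)=0$ for $1\le j\le m$.
The case $j=m$ gives $\beta_0=0$, and the other cases show that $f$ is
constant. Finally, $v(0)=0$.
\end{proof}

\section{The collocation error}\label{s:main}

We first bound an arbitrary collocation error. The answers to the three
questions of the introduction then follow from three choices of the
comparison function.

\subsection{An a priori estimate}
\begin{proposition}\label{apriori}
Let $P$ be $m$-compatible. There are $\theta,\delta_0,C>0$ such that, if
$\delta\le\delta_0$ and $h\le\theta\delta$, every collocation error
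$e=s-w$ satisfies
\[
M:=\max_{\overline U}\,(1+t_-/\delta)^{-\gamma}|e|\ \le\ C[w].
\]
\end{proposition}
\begin{proof}
Otherwise there are collocation errors $e_j=s_j-w_j$ with
$\delta_j\to0$, $h_j/\delta_j\to0$, $M_j=1$ and $[w_j]\to0$. By
Lemma~\ref{reduce}, there are $c_0>0$ and points $x_j\in\overline U$
with
\[
t(x_j)\le4\delta_j,\qquad
|e_j(x_j)|\ge c_0\bigl(1+t_-(x_j)/\delta_j\bigr)^\gamma .
\]
We pass to subsequences without further mention. There are three cases.
In the first two, $t(x_j)\to0$, and we rescale as follows. Let
$z_j\to z$ be the boundary points nearest to $x_j$. Let $O_j$ be
convergent orthogonal matrices that take the last basis vector to the
inner normal at $z_j$. Given $\ell_j\to0$, put
$\Phi_j(x)=z_j+\ell_jO_jx$ and $t_j=\ell_j^{-1}\,t\circ\Phi_j$. Then
$t_j$ tends in $C^\infty_{\rm loc}$ to the last coordinate, which we
call $t$ as in Section~\ref{s:layer}.

\emph{Case 1: $t(x_j)/\delta_j$ is bounded.} Take $\ell_j=\delta_j$ and
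$v_j=e_j\circ\Phi_j$. On sets that exhaust $\RR^d$ we have
$|v_j|\le(1+(t_j)_-)^\gamma$. By Lemma~\ref{local}(a) and (b), $v_j$ is
bounded in $H^m_{\rm loc}$, and it is uniformly bounded in $H^{m+1}$ on
balls of radius $1/8$ centered in $\{t_j\ge1/2\}$. Since $m+1-d/2>2$,
the $v_j$ converge locally uniformly, and in
$C^2_{\rm loc}(\{t>1/2\})$, to a function $v$ that obeys the bounds in
Lemma~\ref{liouville}(b). The points $\Phi_j^{-1}(x_j)$ are bounded, so
$v\ne0$.

Because $h_j/\delta_j\to0$, each point of $\{t=0\}$ is a limit of
rescaled boundary nodes, and each point of $\{t>1\}$ is a limit of
rescaled interior nodes. Hence $v(\cdot,0)=0$, and $P_0v=0$ for $t>1$.
Let $\psi\in C^\infty_c(\{t<1\})$. For large $j$, the function $t_j\psi$
vanishes at all the rescaled nodes. As in the proof of
Lemma~\ref{local}(a),
\[
\Bigl|\int v_j\,\cL_{\delta_j}(t_j\psi)\dif x\Bigr|\le C_\psi[w_j]\to0 .
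\]
Thus $t\Delta^mv=0$ for $t<1$. This contradicts
Lemma~\ref{liouville}(b).

\emph{Case 2: $t_-(x_j)/\delta_j\to\infty$ and $t_-(x_j)\to0$.} Take
$\ell_j=t_-(x_j)$ and $v_j=(\delta_j/\ell_j)^\gamma e_j\circ\Phi_j$.
Then $|v_j|\le(\delta_j/\ell_j+(t_j)_-)^\gamma$ on sets that exhaust
$\RR^d$, and $\cL_{\ell_j}v_j=0$ where $t_j<-\delta_j/\ell_j$. By (E2),
the $v_j$ converge locally uniformly in $\{t<0\}$ to a function $v$ with
$\Delta^mv=0$, $|v|\le t_-^\gamma$ and $|v(0,-1)|\ge c_0$. Its extension
by zero contradicts Lemma~\ref{liouville}(a).

\emph{Case 3: $x_j\to x_*\notin\cO$.} Put $v_j=\delta_j^\gamma e_j$, so
that $|v_j|\le(\delta_j+t_-)^\gamma$ on $\overline U$. Let $\chi$ be
smooth, equal to $0$ on $B(0,3R/2)$ and to $1$ outside $B(0,2R)$. By
(\ref{outside}), $(v_j,\chi v_j)_m=0$. The energy of $v_j$ outside
$B(0,2R)$ is therefore controlled by its $H^m$ norm on the annulus
between these balls, which is bounded by (E2). By (E2) again, for each
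$r>0$ the energies of $v_j$ on $\{t<-r\}$ are bounded for large $j$. By
the Poincar\'e and Sobolev inequalities, $v_j\to v$ locally uniformly
outside $\cO$, and weakly in energy on each $\{t<-r\}$. Moreover
$v(x_*)\neq0$. Put $v=0$ on $\cO$.

Just outside $\bO$ we have $|v|\le t_-^\gamma$ and $\cL v=0$, so
$|\nabla^iv|\le Ct_-^{\gamma-i}$ for $i\le m$. Let $\chi_r$ be a fixed
smooth function of $t/r$, equal to $0$ for $t\ge-r$ and to $1$ for
$t\le-2r$. Then $\chi_rv\in\cH$. Since
$\int_0^{2r}t^{2\gamma-2m}\dif t\to0$, it follows that $v\in\cH$ and
that $\chi_rv\to v$ in energy as $r\to0$. By (\ref{outside}),
$(v_j,\chi_rv)_m=0$ for large $j$. Letting $j\to\infty$ and then $r\to0$
gives $(v,v)_m=0$. So $v$ is a polynomial that vanishes on $\Omega$,
contrary to $v(x_*)\ne0$.
\end{proof}

\subsection{Implications for Kansa's method}
From now on, $\theta$ and $\delta_0$ are the constants of
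Proposition~\ref{apriori}.

\begin{theorem}[Solvability and Convergence]\label{main}
Let $P$ be $m$-compatible; it suffices that $m\le4$, or that the
principal part of $P$ be scalar on $\bO$. Let $\Xi$ be an
$(h,\delta)$-set with $\delta\le\delta_0$ and $h\le\theta\delta$. Then
the Kansa matrix is invertible. For every $u\in C^{2m}(\cO)$, the
solution $s\in S(\Xi)$ of (\ref{colloc}) satisfies
\[
\|u-s\|_{L_\infty(\Omega)}\le C\delta^m\|u\|_{C^{2m}(\cO)} .
\]
In particular, if $\delta=Kh$ with a fixed $K\ge1/\theta$, the error is
$O(h^m)$. The constants do not depend on the separation of the nodes.
\end{theorem}
\begin{proof}
A solution $s$ of the homogeneous system is a collocation error with
$w=0$. By Proposition~\ref{apriori} it vanishes on $U$. Applying $\cL$
shows that all $\alpha_\xi=0$, and then the polynomial part vanishes as
well. So the square matrix is invertible. For the error bound, apply
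Proposition~\ref{apriori} with the extension $w$ of Lemma~\ref{ext}.
\end{proof}

\begin{theorem}[Stability]\label{stable}
Under the hypotheses of Theorem~\ref{main}, suppose also that distinct
nodes are at least $\delta/\rho$ apart, where $\rho\ge1$. Then every
$s\in S(\Xi)$ satisfies
\[
\|s\|_{L_\infty(\Omega)}\le
C\rho^{2m}\Bigl(\delta^{-\sigma}\max_{\Xi_I}|Ps|+\max_{\Xi_B}|s|\Bigr).
\]
For $d\le3$ we have $\sigma=0$. In that case Kansa's method converges
uniformly for every $u\in C^2(\cO)$, as $\delta\to0$ with $\rho$ fixed.
\end{theorem}
\begin{proof}
Let $r=\delta/(4\rho)$ and $\eta_\xi=\eta((\cdot-\xi)/r)$. These
functions have disjoint supports in $\{t>-\delta\}$. Thus
\[
w=\sum_{\xi\in\Xi_B}s(\xi)\,\eta_\xi
-\sum_{\xi\in\Xi_I}Ps(\xi)\,\frac{|\cdot-\xi|^2}{2\tr A(\xi)}\,\eta_\xi
\]
is a comparison function, and $s-w$ is a collocation error. The first
sum vanishes on $\Omega_{\delta/4}$, so
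$F_w\le Cr^{2-2m}\max_{\Xi_I}|Ps|$. Also,
$\|w\|_{W^j_\infty(U)}\le Cr^{-j}(\max_{\Xi_I}|Ps|+\max_{\Xi_B}|s|)$ for
$j=0$ and $j=m$. The estimate now follows from
$\|s\|_{L_\infty(\Omega)}\le\|w\|_{L_\infty(\Omega)}+C[w]$. For $d\le3$
it shows that the maps $u\mapsto s$ are uniformly bounded from
$C^2(\cO)$ to $C(\cO)$. The last assertion follows from
Theorem~\ref{main} by density.
\end{proof}

\subsection{Sharpness}
Johnson \cite{Johnson} showed that a boundary strip free of centers
limits the uniform approximation order of surface splines on a ball to
$m$. The same obstruction is present here, despite the centers on $\bO$.

\begin{proposition}\label{sharp}
Let $u\in C^\infty(\cO)$ equal $t^m$ near $\bO$. There is $c_0>0$ such
that $\|u-s\|_{L_\infty(\Omega)}\ge c_0\delta^m$ for all small $\delta$,
all $(h,\delta)$-sets $\Xi$ and all $s\in S(\Xi)$.
\end{proposition}
\begin{proof}
Take a smooth function on $\cO$ equal to $t^{m-1}$ near $\bO$, and let
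$\phi_0$ be its extension from Lemma~\ref{ext}. By (E3), $\phi_0$ agrees
outside $\Omega$ with some $\phi_1\in C^\infty(\RR^d)$. Since
$\phi_0\in H^m_{\rm loc}$, we have $\phi_1=t^{m-1}+t^mg$ near $\bO$,
with $g$ smooth. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1/2]$
and to $0$ on $[1,\infty)$. Then $\phi=\chi(t/\delta)\phi_1$ belongs to
$\cH$ and vanishes on $\Xi$. It is orthogonal to the functions in $\cH$
that vanish on $\Omega$. By (\ref{repro}) and an integration by parts,
\[
0=(s,\phi)_m=\int_\Omega s\,\cL\phi\dif x .
\]
Put $f(r)=r^{m-1}\chi(r)$. The function $\cL\phi$ is supported in
$\{0\le t\le\delta\}$, where it equals
$(-1)^m\delta^{-m-1}f^{(2m)}(t/\delta)+O(\delta^{-m})$. Hence
$\|\cL\phi\|_{L_1}\le C\delta^{-m}$, while as $\delta\to0$,
\[
\int_\Omega(u-s)\cL\phi\dif x\ \to\
(-1)^m|\bO|\int_0^1r^mf^{(2m)}(r)\dif r=-m!\,(m-1)!\,|\bO| .\qedhere
\]
\end{proof}

Finally, we show that the condition on the strip cannot simply be
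dropped from Theorem~\ref{main}. As in the computations of \cite{HS}, we
look for a change of sign in a determinant.

\begin{proposition}\label{singular}
Let $\nu:=2m-d\ge4$, and let $P$ and $\Xi$ be as in Theorem~\ref{main}.
One can add to $\Xi$ a single interior node and at most two boundary
nodes, keeping all nodes distinct, so that the Kansa matrix becomes
singular.
\end{proposition}
\begin{proof}
Let $\mathbf K$ be the Kansa matrix of $\Xi$. Let $\mathbf r(x)$ list
the values at $x$ of the kernels and polynomials that index its columns,
and let $\mathbf c(y)$ be the column created by a new center $y$. Put
\[
G(x,y)=k(x-y)-\mathbf r(x)^T\mathbf K^{-1}\mathbf c(y),\qquad
H(x,y)=P_xG(x,y).
\]
Away from $\Xi$, $G(x,y)-k(x-y)$ is smooth, and $H$ is $C^1$ because
$\nu\ge4$. Adding nodes multiplies $\det\mathbf K$ by the determinant of
a Schur complement. Its rows are values of $G$ for the new boundary
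nodes and of $H$ for the new interior nodes.

Suppose the proposition is false. Fix $a\in\bO\setminus\Xi$ and a unit
tangent $\tau$ at $a$. By Theorem~\ref{main}, $G(a,a)\ne0$. Let
$\dot G(x)$ and $\dot H(x)$ be the derivatives of $G(x,y)$ and $H(x,y)$
in $y$ along $\tau$, at $y=a$. Add the boundary node $a$, possibly a
second boundary node $a'$, and an interior node $y$. The Schur
determinant has a fixed sign for $y\in\Omega$ near $a$, and so does not
change sign for $y\in\bO$ near $a$. Subtract the column of $a$ from that
of $y$, divide by $|y-a|$, and let $y\to a$ in $\bO$ from the directions
$\pm\tau$. The two limits are opposite, so they vanish:
\[
\begin{vmatrix}G(a,a)&\dot G(a)\\ H(a,a)&\dot H(a)\end{vmatrix}=0,\qquad
\begin{vmatrix}G(a,a)&\dot G(a)&G(a,a')\\
H(a,a)&\dot H(a)&H(a,a')\\
G(a',a)&\dot G(a')&G(a',a')\end{vmatrix}=0 .
\]
With $\lambda=H(a,a)/G(a,a)$, these equations imply $f_1(a')f_2(a')=0$,
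where
\[
f_1(a')=H(a,a')-\lambda G(a,a'),\qquad
f_2(a')=G(a,a)\dot G(a')-\dot G(a)G(a',a).
\]

Parametrize $\bO$ smoothly over its tangent space at $a$, so that
$a'=a+r\omega+O(r^2)$, with $r>0$ and $\omega$ a unit tangent. By
(\ref{kform}), $f_i(a')=g_i(r)+\tilde g_i(r)\log r$, where $g_i$ and
$\tilde g_i$ are smooth up to $r=0$. Such a function is nonzero for
small $r>0$ as soon as one Taylor coefficient of $g_i$ or $\tilde g_i$
is nonzero. The leading contributions of the singular part of $k$ to
$f_1$ and $f_2$ are nonzero multiples of
\[
r^{\nu-2}(\log r)^\iota\bigl(\tr A(a)+(\nu-2)\,\omega\cdot A(a)\omega\bigr)
\qquad\text{and}\qquad r^{\nu-1}(\log r)^\iota\,\omega\cdot\tau .
\]
For even $d$ take $\omega=\tau$; then both logarithmic terms are present.
For odd $d$, $\nu$ is odd. The smooth parts then add an odd polynomial
in $\omega$ to the first coefficient, which is even, and an even
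polynomial to the second, which is odd. Neither sum vanishes identically
on the sphere of unit tangents. Both are real analytic on that sphere,
which is connected, so some $\omega$ makes both nonzero. In either case
$f_1(a')f_2(a')\ne0$ for small $r$, a contradiction.
\end{proof}

\appendix
\section{Zeros of the Boundary Symbol}

Here we verify Definition~\ref{compat} in the cases announced earlier.

\begin{lemma}\label{symbol}
Fix $z\in\bO$, and let $\Lambda$ be the ratio of the largest to the
smallest eigenvalue of $A=A(z)$. The symbol $T$ has no zeros if any one
of the following holds:
\begin{enumerate}
\item[(a)] the normal $\mathbf n$ is an eigenvector of $A$;
\item[(b)] $(\sqrt\Lambda-1)/(\sqrt\Lambda+1)\le\sin(\pi/m)$;
\item[(c)] $m=3$ or $m=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta=|\omega|+\mu(\omega)$, so that $\re\zeta>|\omega|$. Then
\[
T(\omega)=J+\sum_{j=1}^m\frac{(m-1)!}{(m-j)!}\,\zeta^{-j},\qquad
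J=\int_0^1t^{2m-2}e^{2|\omega|(1-t)}\dif t>0 .
\]
If $\zeta$ is real, then $T>0$. By (\ref{mu}), this proves (a).

If $0<|\arg\zeta|\le\pi/m$, the imaginary parts of the terms have a
common sign and are not all zero, so $T\ne0$. For (b) it is therefore
enough to bound $\arg\zeta$, and we may take $|\omega|=1$. Let
$\lambda_1\le\lambda_2$ be the eigenvalues of the quadratic form $A$ on
the span of $\mathbf n$ and $\omega$. Then
\[
(\mathbf n\cdot A\mathbf n)\,\zeta=
\sqrt{\lambda_1\lambda_2}+\mathbf n\cdot A\mathbf n+i\,\mathbf n\cdot A\omega .
\]
This number lies on the circle with center
$\frac12(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2$ and radius
$\frac12(\lambda_2-\lambda_1)$. The ratio of the radius to the center
bounds $\sin|\arg\zeta|$, and it is at most
$(\sqrt\Lambda-1)/(\sqrt\Lambda+1)$. This proves (b).

For (c), suppose that $T(\omega)=0$. Then $1/\zeta$ is a non-real root
of a real polynomial in a variable $X$. That polynomial is divisible by
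$X^2-2xX+r$, where $x=\re(1/\zeta)>0$ and $r=|\zeta|^{-2}$. Note that
$\re\zeta=x/r$. For $m=3$,
\[
X^3+X^2+\tfrac12X+\tfrac12J=(X^2-2xX+r)(X+1+2x),
\]
whence $r=\frac12+2x+4x^2$ and $J=2r(1+2x)>1$. For $m=4$,
\[
X^4+X^3+\tfrac12X^2+\tfrac16X+\tfrac16J
=(X^2-2xX+r)\bigl(X^2+(1+2x)X+r'\bigr),
\]
whence
\[
r=\frac{\frac16+x+4x^2+8x^3}{1+4x}\ge\frac16,\qquad
r'=\frac{\frac13+3x+8x^2+8x^3}{1+4x}\ge\frac13,\qquad J=6rr' .
\]
In both cases $J\ge1/3$ and $r>x$, so that $|\omega|<\re\zeta<1$. But
$e^{1-t}\le1/t$ for $0<t\le1$, and hence
\[
J\le\frac1{2m-1-2|\omega|}<\frac13 ,
\]
a contradiction.
\end{proof}

\end{document}
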